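# The rate of convergence to equilibrium of weakly reversible stochastic reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** To each infinite communicating class of a weakly reversible reaction network we attach a rational number $\theta\ge0$, defined from the reactions alone. For every choice of rate constants, the stochastic mass-action chain is exponentially ergodic if and only if $\theta=0$. If $\theta>0$, its total variation distance from equilibrium is $\exp(-\Theta(t^{1/(1+\theta)}(\log t)^{\theta/(1+\theta)}))$ from every initial state. In all cases the mixing time from $x$ is $O(|x|^{1+\theta}\log|x|)$, and the stationary law satisfies $\pi(x)\le C^{1+|x|}/x!$.

## 1. Introduction

### 1.1 The model

Write $\mathbb N=\{0,1,\dots\}$, $|v|=\max_i|v_i|$ and $x!=\prod_i x_i!$. A *reaction network* is a finite directed graph whose vertices (*complexes*) are vectors $y\in\mathbb N^d$ and whose arcs $y\to y'$ are *reactions*. Throughout, the network is *weakly reversible*: every reaction lies on a directed cycle.

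The chain jumps from $x\ge y$ to $x-y+y'$ at rate
$$q_{y\to y'}(x)=\kappa_{y\to y'}(x)\,\frac{x!}{(x-y)!}.$$
The coefficients $\kappa$ may be any functions bounded between two positive constants. Constant coefficients give mass-action kinetics. We write $\mathcal L$ for the generator, $P_t$ for the semigroup and $q(x)$ for the total jump rate.

We call a jump $z+y\to z+y'$ an *edge* with *base* $z$. A *path* is a finite sequence of consecutive edges. Two facts are used constantly:

- A path can be translated by any $h\in\mathbb N^d$.
- A path can be undone by a path with the same set of bases. In particular, communicating classes are closed.

### 1.2 What was known

Anderson and Kim [5] conjectured that these chains are positive recurrent. This was proved in November 2026 for two species by Agazzi, Anderson, Cappelletti, Laurence and Mattingly [4], and in general by Peng, Deng, Zou and Li [2] and by Cappelletti and Cuniberti [3]. The paper [2] also shows $\pi(x)\le e^{o(|x|\log|x|)}/x!$. These theorems give no rate of convergence.

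Exponential ergodicity was known for special families, including one-dimensional networks [8], two structural classes in [6], certain complex-balanced and related systems [7], and first-order endotactic networks [9].

Kim and Kim [1] showed that exponential ergodicity can fail, even under detailed balance. They gave sufficient conditions for failure and asked when it can be switched on or off by changing rate constants. Fan, Kim and Yuan [10] proved polynomial lower bounds on mixing times for a class of two-species networks. To my knowledge, no necessary and sufficient condition was known, even for detailed-balanced systems.

### 1.3 Results

Fix an infinite communicating class $\Gamma$, and let $M=\{h\in\mathbb N^d:\Gamma+h\subset\Gamma\}$. Let $U$ be the set of nonzero $u\in\mathbb R^d_{\ge0}$ such that each set $\{i:u_i\ge t\}$, $t>0$, is the support of an element of $M$. These are the directions $x_i\approx n^{u_i}$ in which $\Gamma$ goes to infinity. If $\Gamma=\mathbb N^d$, every nonzero $u\ge0$ lies in $U$.

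For $u\in U$, treat the species with $u_i>0$ as inexhaustible: allow all states and bases in
$$\Omega_u=\{x\in\mathbb Z^d: x_i\ge0\text{ whenever }u_i=0\}.$$
A *$u$-descent* from $a$ is a path from $a$ to a state $a'$ with $u\cdot a'<u\cdot a$. Define
$$D(a,u)=\min_{\substack{u\text{-descents}\\ \text{from }a\text{ in }\Omega_u}}\ \max_{\text{bases }z}\ u\cdot(z-a),\qquad 
\theta=\max\Big\{0,\ \sup_{a\in\Gamma,\,u\in U}\frac{D(a,u)}{|u|}\Big\}.$$
Lemma 8 shows that the minimum and the supremum are attained and that $\theta$ is rational. The rates do not enter this definition. Put
$$\psi(t)=t^{1/(1+\theta)}(\log t)^{\theta/(1+\theta)},\qquad t\ge3 .$$

**Theorem 1.** *The chain on $\Gamma$ is non-explosive and has a stationary law $\pi$. There are constants $c,C>0$ such that:*

*(a) For all $x\in\Gamma$ and $t\ge3$,*
$$\|P_t(x,\cdot)-\pi\|_{TV}\le\exp\big(C(1+|x|)\log(2+|x|)-c\,\psi(t)\big).$$

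*(b) If $\theta>0$, then for every $x\in\Gamma$ and all sufficiently large $t$,*
$$\|P_t(x,\cdot)-\pi\|_{TV}\ge\exp(-C\psi(t)).$$

*(c) For all $x\in\Gamma$, $\pi(x)\le C^{1+|x|}/x!$.*

Thus **the chain is exponentially ergodic if and only if $\theta=0$**. For weakly reversible networks, the rate-dependent transition asked about in [1] never occurs.

Part (a) bounds the mixing time from $x$ by $O(|x|^{1+\theta}\log|x|)$. Part (c) sharpens the tail bound of [2]. It is optimal up to the value of $C$, since complex-balanced systems have product-form Poisson laws [11].

The main tool is a Lyapunov function whose increments are controlled up to constant factors. Call $W:\mathbb N^d\to(0,\infty)$ a *weight* if $W(x+e_i)\asymp(1+x_i)W(x)$ uniformly in $x$ and $i$. For example, $x!$ is a weight.

**Theorem 2.** *There are a weight $W$, a function $\Phi:\mathbb N^d\to[0,\infty)$ and a constant $C$ such that, for all states and edges,*
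$$\mathcal L\Phi(x)\le-W(x)+C\,W_*(x),\qquad |\Phi(z+y')-\Phi(z+y)|\le C\,W(z).$$
*Here $W_*(x)$ is the minimum of $W$ on the class of $x$.*

### 1.4 Examples

**The main example of [1]** is $\emptyset\rightleftharpoons A+B,\ B\rightleftharpoons2B$, with $\Gamma=\mathbb N^2$. A single reaction is a descent unless $u$ is a multiple of $(1,0)$ and $a=(n,0)$. For $u=(1,0)$ and this $a$, edges with $u\cdot(z-a)\le0$ reach only $a$ and $a+(1,1)$. The sequence $\emptyset\to A+B$, $B\to2B$, then twice $A+B\to\emptyset$ shows that $D=1$.

So $\theta=1$, and the distance from equilibrium is $\exp(-\Theta(\sqrt{t\log t}))$. The mixing time from $(n,0)$ is $O(n^2\log n)$, which matches the lower bound from [10] up to the logarithm.

**Outflows.** Suppose each species $S$ has a reaction $kS\to k'S$ with $k'<k$. Then a single reaction is always a descent, so $\theta=0$.

**Every positive rational $p/q$ occurs.** Take
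$$Q_0\rightleftharpoons Q_1+pB,\qquad Q_0+p(q-1)B\rightleftharpoons Q_2+pA,$$
$$Q_1\rightleftharpoons Q_3\rightleftharpoons Q_2,\qquad Q_3+A\rightleftharpoons Q_3\rightleftharpoons Q_3+B,$$
on the class with exactly one $Q$-molecule. Positive depth occurs only when that molecule is $Q_0$. It is then the cost of reaching $Q_3$, namely $\min\{pu_B,\ pu_A-p(q-1)u_B\}$. This is at most $pu_A/q$, with equality at $(u_A,u_B)=(q,1)$.

### 1.5 Method and credit

We build one Lyapunov function for each approximate value of $\log(1+x)$ and sum them. The proofs in [2, 3] also have this architecture, and also use minimax levels of bases. Selecting slopes through an envelope of affine functions goes back to [12]. The depth $D$ is an analogue of Hajek's depth in simulated annealing [13]. Compactness of the space of orders is the device behind universal Gröbner bases [14].

Deciding exponential ergodicity requires estimates that lose only constant factors. The new constructions that achieve this are Lemma 5 and Propositions 6 and 7. No result of [2, 3, 12] is used.

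## 2. Preliminaries

*Dickson's lemma* states that every sequence in $\mathbb N^d$ has a coordinatewise nondecreasing subsequence. Hence every subset has finitely many minimal elements, and increasing chains of upward closed sets stabilize. The same holds for finitely many copies of $\mathbb N^d$.

A *port* is a pair $(z,y)$ with $z\in\mathbb N^d$ and $y$ a complex. It lies *at* the state $z+y$. Each edge has a source port and a target port. A set of ports or edges is *upward closed* if it is stable under $z\mapsto z+h$ for $h\in\mathbb N^d$.

Every weight satisfies, for bounded $v$,
$$W(x+v)\asymp(1+x)^vW(x),\qquad q_{y\to y'}(x)\asymp \frac{W(x)}{W(x-y)},\qquad C^{-1-|x|}\le \frac{W(x)}{x!}\le C^{1+|x|}.\tag{1}$$
Here $(1+x)^v=\prod_i(1+x_i)^{v_i}$.

If $x,x+h\in\Gamma$ and $h\ge0$, translating paths shows that $h\in M$. So $h\le h'$ in $M$ implies $h'-h\in M$. Therefore $M$ is generated by its finitely many minimal nonzero elements $g_1,\dots,g_s$. As in [2],
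$$\Gamma=\Gamma_0+M,\tag{2}$$
where $\Gamma_0$ is the finite set of minimal elements of $\Gamma$.

## 3. Orders and short descents

An *order* is a translation-invariant total preorder $\preceq$ on $\mathbb Q^d$ with all $e_i\succeq0$ and some $e_i\succ0$. Ties are written $\approx$. Every nonzero $u\in\mathbb R_{\ge0}^d$ defines an order through $u\cdot v$. By Dickson's lemma, $\mathbb N^d$ has no infinite strictly decreasing sequence, so each nonempty subset has a least element, unique up to $\approx$.

An order is determined by the signs of the integer vectors. The orders form a closed, hence compact, subset of $\{-,0,+\}^{\mathbb Z^d}$.

To each order we attach a finite set of rational *test vectors*. It contains a basis of $\{v:v\approx0\}$ and will be enlarged finitely many times. Say that $u$ is *close to* $\preceq$ if $u\cdot v$ has the $\preceq$-sign of $v$ for every test vector $v$. Compactness gives:

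> **(C)** However the test vectors are chosen, there is a finite list of orders such that every nonzero $u\ge0$ is close to one of them.

Fix an order. In this section and the next, all states and bases lie in $\mathbb N^d$. The *height* of a nonempty path is its $\preceq$-largest base. A path is *below $t$* if all its bases are $\prec t$; the empty path is below every $t$. A *root* is a $\preceq$-least state of its class.

**Lemma 3.** *Let $E$ be an upward closed set of edges. On the classes containing an edge of $E$, let $s(x)$ be the least height of a path from $x$ that uses an edge of $E$.*

*(a) For an edge $x\to x'$ with base $z$, either $z\prec s(x)\approx s(x')$, or both $s(x),s(x')\preceq z$.*

*(b) There is a finite set $\mathcal T$ of vectors $\succ0$ with the following property. If a port $(z,y)$ at $x$ has $z\succ s(x)$, then $z-s(x)$ is tied with a nonempty sum of elements of $\mathcal T$.*

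*Proof.* (a) This follows from $s(x)\preceq\max(z,s(x'))$ and $s(x')\preceq\max(z,s(x))$.

(b) Among the ports with $z\succ s(z+y)$, take the finitely many minimal ones $(z_0,y)$. For each, choose a path from $z_0+y$ below $z_0$ that uses $E$. Let $\mathcal T$ consist of the differences between $z_0$ and the bases of this path.

For a general such port, translation gives a path from $x$ that uses $E$ and has all its bases in $z-\mathcal T$. It has a first edge with base $z'\succeq s(x)$. By (a), the value of $s$ at the source of that edge is tied with $s(x)$. If $z'\approx s(x)$ we are done. Otherwise repeat with the source port of that edge. The process ends because $z'\prec z$. ∎

**Lemma 4.** *(a) With suitable test vectors, if $u$ is close to $\preceq$, every root minimizes $u\cdot x$ on its class.*

*(b) There is an $L$, depending only on the network, such that for every $u\ge0$, any $u$-descent can be replaced by a $u$-descent from the same state, of length at most $L$, without increasing the maximum of $u\cdot z$ over its bases.*

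*Proof.* For a non-root $x$, let $b(x)$ be the least height of a path from $x$ to a state $\prec x$.

We first show that $b(x)-x$ takes finitely many values up to ties. Otherwise it is strictly monotone along some sequence $x_n$. It cannot be increasing, because $x_m\le x_n$ implies $b(x_n)-x_n\preceq b(x_m)-x_m$ by translation.

Suppose it is decreasing. Let $(z_n,y_n)$ be the source port of the first highest edge of an optimal path from $x_n$. Choose $m<n$ with $y_m=y_n$ and $h=z_n-z_m\ge0$. Both $x_n$ and $x_m+h$ are joined to $z_n+y_n$ below $z_n$. But
$$x_m+h-x_n=(z_n-x_n)-(z_m-x_m)\prec0,$$
which contradicts $b(x_n)\approx z_n$.

For each value of $b(x)-x$, choose optimal paths from the finitely many minimal states with that value. Their translates give every non-root an optimal path, which we call its *standard descent*. Standard descents have bounded length. Choose test vectors so that, for $u$ close to $\preceq$, the standard descent from $x$ lowers $u\cdot x$ and has $\max u\cdot z=u\cdot b(x)$.

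Repeated standard descents lead from any state to a root, and the roots of a class are tied. This proves (a).

For (b), it suffices by (C) to show that, for $u$ close to $\preceq$, every $u$-descent from a non-root $x$ has a base with $u\cdot z\ge u\cdot b(x)$.

Let $\Lambda$ be the set of states reachable from $x$ below $b(x)$. All are $\succeq x$. If $x'\in\Lambda$ and $x'\succ x$, then $b(x')\prec b(x)$, so the standard descent from $x'$ stays in $\Lambda$. Iterating shows that $u\cdot x'\ge u\cdot x$ on $\Lambda$. So a $u$-descent from $x$ has a first edge with base $z\succeq b(x)$, and its source lies in $\Lambda$.

Put $\delta=b(x)-x$. Let $E$ consist of the edges, with base $z'$ say, whose source has a path with all bases $\preceq z'$ to a state $\prec z'-\delta$. This set is upward closed. It contains the first highest edge of the standard descent from $x$, so $s(x)\preceq b(x)$. If $s(x)\prec b(x)$, we would get a path below $b(x)$ to a state $\prec x$. Hence $s(x)\approx b(x)$, and $s\approx b(x)$ on $\Lambda$ by Lemma 3(a).

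Add the sets $\mathcal T$ of Lemma 3(b), for the finitely many $\delta$, to the test vectors. Then $u\cdot z\ge u\cdot b(x)$. ∎

## 4. A Lyapunov function for one slope

Keep the order fixed. A *stage* is a pair $(\zeta,\delta)$, where $\delta\in\mathbb Q^d$ and $\zeta:\mathbb N^d\to\mathbb Q^d$ satisfies:

- $\zeta(x)-x$ takes finitely many values;
- $\zeta(x+h)\preceq\zeta(x)+h$ for $h\in\mathbb N^d$.

For a given stage, $x$ *escapes below $t$* if some path below $t$ leads from $x$ to a state $x'$ with $\zeta(x')\prec t-\delta$. A port $(z,y)$ is *open* if $z+y$ escapes below $z$. The open ports form an upward closed set. An *outlet* is an edge whose target port is open and whose source port is not.

Each stage will give a function that decreases across outlets and can increase only from open ports. The next lemma lets us combine these functions so that an outlet dominates at every non-root.

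**Lemma 5.** *There are finitely many stages $(\zeta_k,\delta_k)$ such that every non-root $x$ is the source of an outlet of some stage $k$ whose base $z$ satisfies*
$$z-\delta_k\prec z'-\delta_j\quad\text{for every }j\text{ and every port }(z',y')\text{ at }x\text{ open in stage }j.\tag{3}$$

*Proof.* Start with $\zeta_1(x)=x$. At step $k$, call $x$ *served* if $\zeta_k(x)\approx z-\delta_j$ for some outlet of a stage $j<k$ with source $x$ and base $z$. We maintain the following invariant, which holds for $k=1$.

> Every unserved non-root $x$ has a path to a state with strictly smaller $\zeta_k$. For $k\ge2$, this path can be taken below $\zeta_k(x)+\delta_{k-1}$.

Stop if all non-roots are served. Otherwise proceed as follows.

*Choice of $\delta_k$.* For an unserved non-root $x$, let $b_k(x)$ be the least height of a path to a state with smaller $\zeta_k$. Among such states with a given value of $\zeta_k(x)-x$, translation shows that $b_k(x)-\zeta_k(x)$ does not increase when $x$ increases coordinatewise. By Dickson's lemma, $b_k-\zeta_k$ therefore has a largest value $\delta^*$, attained at some $x_0$. Let an optimal path from $x_0$ end at $x_0'$. Choose
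$$\delta^*\prec\delta_k\prec\delta^*+\zeta_k(x_0)-\zeta_k(x_0'),$$
with $\delta_k\prec\delta_{k-1}$ if $k\ge2$. This is possible because the invariant gives $\delta^*\prec\delta_{k-1}$.

Put $t=b_k(x_0)$. Then $\zeta_k(x_0')\prec t-\delta_k\prec\zeta_k(x_0)$, so $x_0'$ escapes below $t$ and $x_0$ does not. Some edge of the path leads from a state that does not escape below $t$ to one that does. Its base cannot be $\prec t$, so it is tied with $t$. Thus stage $k$ has an outlet.

*Choice of $\zeta_{k+1}$.* There are finitely many minimal open ports. So there is an $\eta_k\succ0$ such that, for every open port $(z,y)$, some path below $z-\eta_k$ leads from $z+y$ to a state with $\zeta_k\prec z-\delta_k-\eta_k$. Let $\zeta_{k+1}(x)$ be a least element among:

1. $\zeta_k(x)$;
2. $z-\delta_k-\eta_k$, for open ports $(z,y)$ at $x$;
3. $z-\delta_k$, for bases $z$ of edges from $x$ whose target port is open.

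This function has the two properties required in a stage. We check the invariant according to which case gives the minimum.

In case 1, either $x$ remains served, or it has a path to smaller $\zeta_{k+1}$ of height $b_k(x)\prec\zeta_k(x)+\delta_k$. In case 2, use the path in the definition of $\eta_k$. In case 3, the source port is not open, since otherwise case 2 would give a smaller value. The edge is then an outlet, and $x$ is served.

*Termination.* Since $\zeta_{k+1}\preceq\zeta_k$ and $\delta_{k+1}\prec\delta_k$, open ports stay open. The source port of an outlet of stage $k$ is open in stage $k+1$, because $\zeta_{k+1}(x)\preceq z-\delta_k\prec z-\delta_{k+1}$. So the upward closed sets of open ports increase strictly, and the construction stops.

Let $\zeta$ be the final function. Every non-root $x$ has an outlet with $z-\delta_k\approx\zeta(x)$. Every port at $x$ open in stage $j$ has $\zeta(x)\preceq z'-\delta_j-\eta_j$. This gives (3). ∎

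Call a pair $r,w\in\mathbb R^d_{\ge0}$ *$(N,K)$-separated* if, for every $v\in\mathbb Z^d$ with $|v|\le N$, the numbers $r\cdot v$ and $w\cdot v$ are both zero, both at least $NK$, or both at most $-NK$.

**Proposition 6.** *There are an integer $N\ge2$ and finite sets $Z(x)\subset\mathbb N^d$, depending only on the network, with the following property. For every $K\ge1$ and every $(N,K)$-separated pair $(r,w)$, there is a function $f\ge0$ on $\mathbb N^d$ such that:*

*(i) $f(x)\le e^{N(1+|w|)}\sum_{z\in Z(x)}e^{r\cdot z}$.*

*(ii) $|f(z+y')-f(z+y)|\le e^{N(1+|w|)}e^{r\cdot z}$ on every edge.*

*(iii) Suppose $x$ does not minimize $r\cdot x$ on its class, and $|\log q_{y\to y'}(x)-(r+w)\cdot y|\le K$ for all reactions with $y\le x$. Then*
$$\mathcal Lf(x)\le-e^{-N(K+|w|)}e^{r\cdot x}.$$

*Proof.* For each order take the stages of Lemma 5. Apply Lemma 3 to the set $E_k$ of edges whose target port is open in stage $k$, obtaining $s_k$ and $\mathcal T_k$. Add to the test vectors the sets $\mathcal T_k$ and all vectors $y-y'+\delta_k-\delta_j$, with $y,y'$ complexes.

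By (C), finitely many orders suffice. Let $m$ be a common denominator of their test vectors, and take $N$ large in terms of these finite data. Let $Z(x)$ contain the values $s_k(x)$ for all these orders.

If $u=r+w$ is zero, take $f=0$. Otherwise choose a listed order to which $u$ is close. By separation, $r$ and $w$ vanish on vectors $\approx0$, and both are at least $NK/m\ge1$ on test vectors $\succ0$. Define
$$f_k(x)=\begin{cases}e^{r\cdot s_k(x)}&\text{if }x\text{ escapes below }s_k(x)\text{ in stage }k,\\ 2e^{r\cdot s_k(x)}&\text{otherwise,}\end{cases}$$
with $f_k=0$ on classes that contain no edge of $E_k$.

An edge with base $z\prec s_k(x)$ leaves $f_k$ unchanged, by Lemma 3(a).

Now consider a port $(z,y)$ at $x$ with $z\succ s_k(x)$. It is open: go below $z$ to the target of an edge of $E_k$, and escape from there. Also $f_k(x)\le e^{r\cdot z}$, by Lemma 3(b). Together with the definition of $f_k$, this shows that whenever $z\succeq s_k(x)$,
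$$f_k(x)\le e^{r\cdot z}\ \text{ if the port is open},\qquad f_k(x)=2e^{r\cdot z}\ \text{ if it is not}.$$
By Lemma 3(a), the increment $\Delta f_k$ along any edge with base $z$ therefore satisfies:

- $|\Delta f_k|\le2e^{r\cdot z}$;
- $\Delta f_k\le0$ unless the source port is open;
- $\Delta f_k\le-e^{r\cdot z}$ if the edge is an outlet.

Put $f=\sum_ke^{w\cdot\delta_k}f_k$. Then (i) and (ii) hold.

In (iii), $x$ is a non-root by Lemma 4(a), since $r$ is also close to the order. Take the outlet given by Lemma 5, with source port $(z,y)$, and put
$$A=e^{u\cdot x-w\cdot(z-\delta_k)}=e^{r\cdot x+w\cdot(y+\delta_k)}.$$
Expand $\mathcal Lf(x)$ over stages and reactions. This outlet contributes at most $-e^{-K}A$. A positive term comes from a port $(z',y')$ open in some stage $j$. By (3), it is at most
$$2e^Ke^{u\cdot x-w\cdot(z'-\delta_j)}\le2e^{K-NK/m}A.$$
The number of terms is bounded independently of $N$. For large $N$, their sum is at most $-e^{-K}A/2$, which proves (iii). ∎

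## 5. Selecting the slopes

**Proposition 7.** *Given $d$ and $N\ge2$, there is a $C$ such that the following holds for all large $\beta$. There is a countable family of labels $\lambda$. Each carries an $(N,K_\lambda)$-separated pair $(r_\lambda,w_\lambda)$ and an affine function $\ell_\lambda$ with gradient $r_\lambda$, and*
$$\beta\le K_\lambda\le C\beta,\qquad|w_\lambda|\le C\beta.$$
*Say that $\lambda$ fits $x\in\mathbb N^d$ if $|\log(1+x)-r_\lambda-w_\lambda|\le K_\lambda$. For each $x$, at least one and at most $C$ labels fit $x$, and*
$$\sum_{\lambda\text{ not fitting }x}e^{\ell_\lambda(x)}\le\exp(-e^\beta)\max_{\lambda\text{ fitting }x}e^{\ell_\lambda(x)}.\tag{4}$$

*Proof.* Constants $c,C$ in this proof depend only on $d$ and $N$. We choose the coordinates of a slope one at a time, from largest to smallest.

**Step 1: a tree of separated pairs.** Put $n_d=N$ and $n_k=3n_{k+1}^4$. A node of depth $k$ consists of a tolerance $K\ge3$ and an $(n_k,K)$-separated pair $(r,w)$ of nonincreasing vectors in $\mathbb R^k_{\ge0}$. The top node has $k=0$ and $K=3$. A child appends a point $(\rho,\omega)$ to $(r,w)$.

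For a node of depth $k<d$, write $n=n_{k+1}$. Call the points
$$(r\cdot v,\ w\cdot v)/m,\qquad v\in\mathbb Z^k,\ |v|\le n,\ 1\le m\le n,$$
*resonant*. The difference of two such points is $(r\cdot v',w\cdot v')/(mm')$ with $|v'|\le2n^2$. So distinct resonant points differ by at least $3n^2K$ in both coordinates, in the same direction.

For $k\ge1$ there are two kinds of children.

- *Resonant children* are the resonant points from $(0,0)$ to $(r_k,w_k)$ inclusive. They get tolerance $3nK$.
- *Free children* lie between consecutive resonant children $a<a'$. They are equally spaced on the segment from $a+(nK,nK)$ to $a'-(nK,nK)$, endpoints included, with $\rho+\omega$ increasing by steps in $[1,2]$. They get tolerance $K$.

For $k=0$, take the resonant child $(0,0)$ and the free children $(nK+i,nK)$, $i\in\mathbb N$, with the same rule for tolerances.

Each child is separated as required. Indeed, for $|v|,|m|\le n$ and $m\ne0$, the point $(r\cdot v+m\rho,\ w\cdot v+m\omega)$ is $m$ times the difference between $(\rho,\omega)$ and a resonant point. The case $m=0$ is inherited from the parent. All tolerances and all values of $\omega$ are at most $C$.

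List the children of a node in increasing order as $(\rho_j,\omega_j)$, $j\ge0$, and put $\sigma_j=\rho_j+\omega_j$. Define *thresholds* by
$$\tau_0=-\infty,\qquad \tau_j=\sigma_j\ \text{ for free }j,\qquad\tau_j=\sigma_{j-1}+1\ \text{ for resonant }j\ge1.$$
If $j$ is the last child, put $\tau_{j+1}=\infty$. For children $j\ge1$,
$$c\le\rho_j-\rho_{j-1}\le C,\qquad|\tau_j-\rho_j|\le C,\qquad \min(\tau_j,\ \tau_j-\tau_{j-1},\ \sigma_j-\sigma_{j-1})\ge1.$$
The first lower bound uses the boundedness of $\omega$. A last child repeats its parent's point, and its threshold is at most its parent's threshold.

**Step 2: scores.** Give child $j$ the affine function
$$G_j(\xi)=\rho_j\xi-\sum_{i=1}^j(\rho_i-\rho_{i-1})e^{\beta\tau_i}.$$
The sum is comparable to $e^{\beta\tau_j}$. Hence, for $\xi=e^{\beta p}$ with $p\ge0$ and $\beta\ge1$,
$$\rho_j\xi-Ce^{\beta\tau_j}\le G_j(\xi)\le\xi\min(\rho_j,\ p+C).\tag{5}$$
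The last bound holds because $t-ce^{\beta t}$ is bounded above.

Fix $\xi_k=e^{\beta p_k}$ with $p_1\ge\dots\ge p_d\ge0$. The *score* of a leaf is $\sum_kG^{(k)}(\xi_k)$, where $G^{(k)}$ is the function of its ancestor at depth $k$. The score tends to $-\infty$ with the index of the first ancestor, so its maximum is attained.

A leaf is *in range at depth $k$* if its index $j$ there satisfies $\tau_j-1\le p_k\le\tau_{j+1}+1$. If it is in range at every depth, then
$$|p_k-r_k-w_k|\le K\quad\text{for all }k,\tag{6}$$
where $K$ is its tolerance. This follows from the definition of the thresholds. For a last child, the upper bound on $p_k$ comes inductively from $p_k\le p_{k-1}$.

The *greedy continuation* of a node chooses, at each later depth $l$, the child with $\tau_i\le p_l<\tau_{i+1}$. If the node has last slope $\rho$ and threshold $\tau$, its greedy continuation satisfies
$$G^{(l)}(\xi_l)\ge\begin{cases}\rho\,\xi_l-Ce^{\beta\tau}&\text{if }p_l\ge\tau,\\ (p_l-C)\,\xi_l&\text{if }p_l<\tau.\end{cases}\tag{7}$$
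In the first case, only last children have been chosen up to depth $l$, and (5) applies.

In the second case, by (5) it suffices to show that the slope chosen at depth $l$ is at least $p_l-C$. If only last children were chosen, that slope is $\rho\ge\tau-C$. Otherwise it equals the slope of the most recent non-last child, chosen at a depth $l'\le l$, and this is at least $p_{l'}-C\ge p_l-C$.

**Step 3: leaves out of range have low scores.** Suppose a leaf is out of range at depth $k$, where its index is $j$.

If $p_k>\tau_{j+1}+1$, switch to child $j+1$ and continue greedily. The gain at depth $k$ is
$$(\rho_{j+1}-\rho_j)(\xi_k-e^{\beta\tau_{j+1}})\ge c\,\xi_k.$$
The later slopes of the original leaf are at most $\rho_j$. So (5) and (7) bound the loss at each later depth by $Ce^{\beta\tau_{j+1}}\le Ce^{-\beta}\xi_k$.

If $p_k<\tau_j-1$, switch to child $j-1$ and continue greedily. The gain at depth $k$ is at least $ce^{\beta\tau_j}$. At later depths $p_l\le\rho_{j-1}+C$, so both lines of (7) are at least $(p_l-C)\xi_l$. By (5), each loss is at most $C\xi_l\le Ce^{-\beta}e^{\beta\tau_j}$.

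In both cases, for large $\beta$, the score is below the maximum by at least $c\,e^{\beta\max(1,\,\sigma_j-C)}$.

Group these leaves by the first depth at which they are out of range. At most four children of any node are in range, so there are boundedly many possible parents. At most $(1+\sigma_j)^d$ leaves descend from child $j$. Hence, for large $\beta$,
$$\sum_{\text{out of range}}e^{\beta(\text{score}-\text{max score})}\le C\sum_{i\ge0}(2+i)^d\exp\big(-c\beta e^{\beta\max(1,\,i-C)}\big)\le\exp(-2e^\beta).\tag{8}$$

**Step 4: symmetrization.** A label is a leaf together with a permutation $\alpha$ of the coordinates. Put
$$\ell_\lambda(x)=\beta\sum_kG^{(k)}(1+x_{\alpha(k)}).$$
Let $r_\lambda,w_\lambda$ be the correspondingly permuted vectors $\beta r,\beta w$, and let $K_\lambda=\beta K$. Boundedly many labels fit any $x$, because the values $\sigma_j$ of siblings are at least $1$ apart.

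By symmetry, assume that $\xi=1+x$ is nonincreasing. For each leaf, the identity permutation maximizes $\ell_\lambda(x)$. So (8) controls the out-of-range leaves with all their permutations. By (6), the best leaf with the identity permutation fits $x$.

Now take one of the boundedly many leaves that are in range at every depth. Suppose $\alpha$ preserves $\{1,\dots,k\}$ whenever $r_k>r_{k+1}$. Then it preserves $r$ and $w$, and the label fits by (6).

Otherwise, summation by parts shows that $\alpha$ lowers the score by at least $(r_k-r_{k+1})(\xi_k-\xi_{k+1})$ for some $k$ with $r_k>r_{k+1}$. Separation and (6) give $r_k-r_{k+1}\ge6$ and $p_k-p_{k+1}\ge6$. The loss is thus at least $6(e^{6\beta}-1)$. Together with (8), this proves (4). ∎

## 6. Proof of Theorem 2

Let $Y=\max_y\sum_iy_i$, and let $N$ be as in Proposition 6. Apply Proposition 7 with $N(Y+1)$ in place of $N$. Each pair $(r_\lambda,w_\lambda)$ is then $(N,(Y+1)K_\lambda)$-separated. Let $f_\lambda$ be the corresponding function of Proposition 6, and put
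$$W=\max_\lambda e^{\ell_\lambda},\qquad\Phi=\sum_\lambda e^{\ell_\lambda(0)}f_\lambda .$$
The implied constants in $O(\beta)$ below do not depend on $\beta$ or $x$.

By (4), a maximizing label fits. Using the maximizing labels at $x$ and at $x+e_i$ gives
$$W(x+e_i)=e^{O(\beta)}(1+x_i)W(x).$$
So $W$ is a weight. Also $\sum_\lambda e^{\ell_\lambda}\le CW$. Parts (i) and (ii) of Proposition 6 now show that $\Phi$ is finite and has the stated increments. They also give
$$e^{\ell_\lambda(0)}|\mathcal Lf_\lambda(x)|\le e^{O(\beta)}\sum_{\text{complexes }y\le x}(1+x)^ye^{\ell_\lambda(x-y)}.\tag{9}$$

Call $\lambda$ *near* $x$ if it fits $x$, or fits $x-y$ for some complex $y\le x$. By (4) and (9), the labels that are not near $x$ contribute at most $e^{O(\beta)}\exp(-e^\beta)W(x)$ to $\mathcal L\Phi(x)$.

Boundedly many labels are near $x$. For large $\beta$, each satisfies the rate hypothesis of Proposition 6(iii), since the error there is at most $YK_\lambda+O(1)\le(Y+1)K_\lambda$. There are two cases.

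- If $x$ does not minimize $\ell_\lambda$ on its class, the label contributes at most $-e^{-O(\beta)}e^{\ell_\lambda(x)}$.
- If it does, then $e^{\ell_\lambda(x)}\le W_*(x)$, and by (9) the label contributes at most $e^{O(\beta)}W_*(x)$.

If a maximizing label falls in the second case, then $W(x)=W_*(x)$. So in all cases
$$\mathcal L\Phi(x)\le\big(-e^{-O(\beta)}+e^{O(\beta)}\exp(-e^\beta)\big)W(x)+e^{O(\beta)}W_*(x).$$
Fix $\beta$ so large that the bracket is negative, and multiply $\Phi$ by a constant. ∎

## 7. The exponent measures the barriers

**Lemma 8.** *The minimum defining $D(a,u)$ is attained by a path of length at most $L$. The supremum of $D(a,u)/|u|$ is attained at an integer vector $u$. In particular, $\theta$ is rational.*

*Proof.* Take $h\in M$ with the same support as $u$. A path from $a+h$ to $a$, translated by $-h$, is a $u$-descent in $\Omega_u$. Any finite path in $\Omega_u$ can be translated into $\mathbb N^d$ by a vector supported on $\operatorname{supp}u$. So Lemma 4(b) gives the first claim.

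It follows that there are only finitely many functions $D(a,\cdot)$. Each is upper semicontinuous, because a $u$-descent in $\Omega_u$ is also a $u'$-descent in $\Omega_{u'}$ for $u'$ near $u$.

Finitely many rational hyperplanes cut $U$ into relatively open polyhedral cones on which $D(a,u)$ and $|u|$ are linear. The supremum of their ratio on such a cone is its limit at an extreme ray of the closure. This ray is rational, and it lies in $U$ because $U\cup\{0\}$ is closed. Upper semicontinuity completes the proof. ∎

**Proposition 9.** *Let $W$ be any weight. From every $x\in\Gamma$ outside a finite set, there is a path of length at most $L$ to a state $x'$ such that*
$$W(x')\le W(x)/4,\qquad W(z)\le C|x|^\theta W(x)\ \text{ for all its bases }z.$$

*Proof.* Otherwise there are $x_n\in\Gamma$ with $|x_n|\to\infty$ for which no such path exists with $C=n$. Put $p_n=\log(1+x_n)$. Let $\mathcal V$ be the finite set consisting of the $e_i$, the $e_i-e_j$, and the increments of paths of length at most $L$. Pass to a subsequence on which:

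- each coordinate of $x_n$ is constant or increases to infinity;
- for each $v\in\mathcal V$, $p_n\cdot v$ is bounded or tends to $\pm\infty$.

Let $u_n$ be the projection of $p_n$ onto the orthogonal complement of those $v\in\mathcal V$ for which $p_n\cdot v$ is bounded. Then $u_n-p_n$ is bounded. For $v\in\mathcal V$, $u_n\cdot v$ is identically zero or tends to $\pm\infty$. In particular, for large $n$ the vector $u_n$ is nonnegative and is supported exactly on the diverging coordinates.

We check that $u_n\in U$ for large $n$. The family of sets $S=\{i:(u_n)_i\ge t\}$, $t>0$, is eventually independent of $n$. For $i\in S$ and $i'\notin S$, we have $(x_n)_i/(1+(x_n)_{i'})\to\infty$. Write $x_n-x_1=\sum_jt_jg_j$ with $t_j\in\mathbb N$. For each $i\in S$, some $j$ has $(g_j)_i>0$ and $t_j\ge c\,(x_n)_i$. For large $n$ this forces $\operatorname{supp}g_j\subset S$. The sum of these generators has support $S$.

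Thus $D(x_n,u_n)\le\theta|u_n|$. The path of Lemma 8 lies in $\mathbb N^d$ for large $n$. By (1), its bases satisfy
$$W(z)/W(x_n)\le Ce^{\theta|u_n|}\le C'|x_n|^\theta.$$
Its increment $v_n\in\mathcal V$ has $u_n\cdot v_n<0$. Hence $u_n\cdot v_n\to-\infty$ and $W(x_n+v_n)/W(x_n)\to0$. This is a contradiction. ∎

When $\theta>0$, fix $a\in\Gamma$ and $u\in U\cap\mathbb Z^d$ with $D:=D(a,u)=\theta|u|$.

**Proposition 10.** *Let $\theta>0$ and let $W$ be any weight. For all large $n$ there is an $x_n\in\Gamma$ with $|x_n|\asymp u\cdot x_n\asymp n^{|u|}$ and the following properties. Call an edge inner if its base satisfies $u\cdot(z-x_n)<D$. Let $S_n$ be the set of states reachable from $x_n$ by inner edges. Then:*

*(a) $u\cdot x\ge u\cdot x_n$ on $S_n$.*

*(b) Every non-inner edge with source in $S_n$ has $W(z)\ge c\,n^DW(x_n)$.*

*Proof.* It suffices to show that every subsequence of the integers has a further subsequence on which this holds with some constants.

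Let $I=\operatorname{supp}u$. For $t=1,\dots,|u|$, choose $h^{(t)}\in M$ with support $\{i:u_i\ge t\}$, and put $h_n=\sum_tn^th^{(t)}$. Then $h_n\in M$ has support $I$, and $1+(h_n)_i\asymp n^{u_i}$.

Let $\Lambda\subset\Omega_u$ be the set of states reachable from $a$ by edges with $u\cdot(z-a)<D$. On $\Lambda$, the function $u\cdot x$ is bounded above, and it is at least $u\cdot a$ by the definition of $D$. Translating paths gives
$$x,\ x',\ x+v\in\Lambda,\quad v\in\Omega_u,\quad u\cdot v=0\quad\Longrightarrow\quad x'+v\in\Lambda.\tag{10}$$

Let $B$ be the set of $z\in\Omega_u$ such that $u\cdot(z-a)\ge D$ and $z+y\in\Lambda$ for some complex $y$. It is nonempty, since a descent from $a$ exists. Let $z_n$ minimize $W$ on $(B+h_n)\cap\mathbb N^d$, and put $v_n=z_n-h_n$. Pass to a subsequence on which the complex $y$ and the integer $u\cdot v_n$ are constant, and each coordinate of $v_n$ is constant or strictly monotone.

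We claim that $1+(z_n)_i\asymp n^{u_i}$. Let $m<m'$ be the first two indices of the subsequence, and put $\Delta=v_{m'}-v_m$. By (10) with $v=v_n-v_{m'}$, we have $v_n-\Delta\in B$. Also $z_n-\Delta\ge0$ for large $n$. Minimality and (1) give $(1+z_n)^\Delta\le C$. Since $u\cdot\Delta=0$,
$$\prod_i\left(\frac{1+(z_n)_i}{1+(h_n)_i}\right)^{\Delta_i}\le C.$$
If $\Delta_i\ne0$, then $(v_n)_i$ eventually has the sign of $\Delta_i$. So every factor is at least $1$, and hence every factor is bounded. If $\Delta_i=0$, then $(v_n)_i$ is constant. This proves the claim. In particular, $v_n$ is constant outside $I$.

Put $x_n=z_n+a-v_m$. It has the stated size, and $x_n\ge a$ for large $n$. By (10) with $v=v_n-v_m$, we have $x_n-h_n\in\Lambda$. Also $u\cdot(x_n-h_n)=u\cdot a$.

To see that $x_n\in\Gamma$, take a large $h\in M$ with support $I$. A path in $\Omega_u$ from $a$ to $x_n-h_n$, translated by $h_n+h$, lies in $\mathbb N^d$ and shows that $x_n+h\in\Gamma$. A path from $a+h$ to $a$, translated by $x_n-a\ge0$, then shows that $x_n\in\Gamma$.

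Now $S_n\subset\Lambda+h_n$, which gives (a). The bases in (b) lie in $B+h_n$, so
$$W(z)\ge W(z_n)\asymp n^{u\cdot(v_m-a)}W(x_n)\ge n^DW(x_n).\qquad∎$$

## 8. Proof of Theorem 1(a) and (c)

Take $W$ and $\Phi$ from Theorem 2. On $\Gamma$ we have $\mathcal L\Phi\le-W+C$. Since $W/q\to\infty$, Foster's criterion shows that the jump chain is positive recurrent. As $q$ is bounded below, the continuous-time chain is non-explosive and positive recurrent.

Dynkin's formula gives $\mathbb E_x\int_0^tW(X_s)\,ds\le\Phi(x)+Ct$. Hence $\pi(W)\le C$, and (1) gives (c).

Next,
$$\Phi(x)\le C(1+|x|)^\theta W(x)\qquad(x\in\Gamma).\tag{11}$$
Indeed, outside a finite set, Proposition 9 and the increment bound of Theorem 2 give a state $x'$ with $W(x')\le W(x)/4$ and
$$\Phi(x)\le\Phi(x')+C_1(1+|x|)^\theta W(x),\qquad(1+|x'|)^\theta W(x')\le\tfrac12(1+|x|)^\theta W(x).$$
Induction on the value of $W$ proves (11) for large $C\ge2C_1$.

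Run two independent copies of the chain, and let $T$ be their meeting time. The pair is irreducible and positive recurrent. The drift of $\Phi(x)+\Phi(x')$ is at most $-\frac12(W(x)+W(x'))$ outside a finite set $F\subset\Gamma^2$.

Let $\chi(x,x')$ be the expected time spent in $F$ before $T$. It is bounded, and off the diagonal its drift is $-\mathbf 1_F$. For a large constant $A$, the function
$$\Psi(x,x')=1+\Phi(x)+\Phi(x')+A\chi(x,x')$$
therefore has drift at most $-\frac12(W(x)+W(x'))$ everywhere off the diagonal.

Let $m$ be large. On the set $\{\Psi\le m^m\}$ we have $\Psi\le Cm^\theta(W(x)+W(x'))$. If $|x|,|x'|\le2m$, this follows from (11). Otherwise $W(x)+W(x')\ge m^m$ by (1).

So $e^{ct/m^\theta}\Psi$ is a supermartingale until the copies meet or $\Psi$ exceeds $m^m$. Moreover $\Psi\ge1$ is itself a supermartingale until $T$. It follows that
$$\mathbb P_{x,x'}(T>t)\le\Psi(x,x')\big(m^{-m}+e^{-ct/m^\theta}\big).$$
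Choose $m=t/\log t$. Both $m\log m$ and $t/m^\theta$ are then of order $\psi(t)$.

A probability is at most its square root, and $\sqrt\Psi\le C(W(x)+W(x'))$ by (11). Averaging $x'$ over $\pi$ in the coupling inequality gives
$$\|P_t(x,\cdot)-\pi\|_{TV}\le CW(x)e^{-c\psi(t)}.$$
Bounded $t$ is covered by increasing $C$. With (1), this proves (a). ∎

## 9. Proof of Theorem 1(b)

Assume $\theta>0$, with $u$ and $D$ as in Proposition 10. The chain may move far within $S_n$, in a way that depends on the rates. To bound its escape rate, we encode this motion as another weakly reversible network and apply Theorem 2 again.

**Step 1: an auxiliary network.** Let $H=\max_yu\cdot y$. Introduce new species $Q_j$. Replace each reaction $y\to y'$ by the reactions
$$y+Q_{j+u\cdot y}\to y'+Q_{j+u\cdot y'},\qquad-H\le j<D,$$
with the same rate coefficients. This network is weakly reversible and does not depend on $n$.

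Let $W',\Phi'$ be its functions from Theorem 2. In this section, put $W(x)=W'(x,0)$, which is a weight on $\mathbb N^d$. Take $x_n$ and $S_n$ from Proposition 10 for this weight, and write $R=n^{|u|}$.

By Proposition 10(a), the map $x\mapsto x+Q_{u\cdot(x-x_n)}$ identifies $S_n$, with its inner edges and their rates, with a class of the auxiliary network. Adding one molecule $Q_j$ changes $W'$ by a bounded factor. So $\Phi'$ gives a function $\Phi_n\ge0$ on $S_n$ with
$$\mathcal L_n\Phi_n\le-c_1W+C_1W(x_n),$$
where $\mathcal L_n$ is the generator of the inner edges and $c_1,C_1$ do not depend on $n$.

At a state with $c_1W(x)>2C_1W(x_n)$, some inner edge lowers $\Phi_n$ by at least $c_1W(x)/(2q(x))$. By (1), this amount is bounded below by a positive constant. Hence $\Phi_n$ attains its minimum at a state $x_n^*$ with $c_1W(x_n^*)\le2C_1W(x_n)$. By (1) again, $|x_n^*|\le CR$.

**Step 2: a slowly decaying function.** Let $k(x)$ be the total rate of the non-inner edges from $x\in S_n$. By (1) and Proposition 10(b),
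$$k(x)\le\frac{C\,W(x)}{n^DW(x_n)}.$$
For a suitable constant $C_2$, the function $V=C_2(\Phi_n-\min\Phi_n)/(n^DW(x_n))$ therefore satisfies
$$\mathcal L_nV+k\le\gamma,\qquad\gamma:=C_3n^{-D}=C_3R^{-\theta}.$$
Put $\varphi=e^{-V}\mathbf 1_{S_n}$. Then $0\le\varphi\le1$ and $\varphi(x_n^*)=1$. Using $e^{-s}-1\ge-s$, we get on $S_n$
$$\mathcal L\varphi\ge-(\mathcal L_nV+k)\varphi\ge-\gamma\varphi.\tag{12}$$
Off $S_n$, the inequality $\mathcal L\varphi\ge-\gamma\varphi$ is trivial.

By (2), each $x\in\Gamma$ can be reached from $\Gamma_0$ in $O(1+|x|)$ steps. Along an edge $x'\to x''$, stationarity gives $\pi(x'')\ge c\,\pi(x')/q(x'')$, and $q$ grows polynomially. Hence
$$\pi(\varphi)\ge\pi(x_n^*)\ge e^{-CR\log R}.\tag{13}$$

**Step 3: the distance from a fixed state.** Fix $o\in\Gamma$. For large $n$, Proposition 10(a) gives $o\notin S_n$. Let $P^\circ_s$ be the semigroup killed on hitting $o$, and let $q(o,x)$ be the jump rate from $o$ to $x$. Put
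$$g(s)=\sum_{x\ne o}q(o,x)P_s^\circ\varphi(x).$$
By (12), $P_s^\circ\varphi\ge e^{-\gamma s}\varphi$, and so
$$g(s+s')\ge e^{-\gamma s'}g(s).\tag{14}$$
The last-exit decomposition at $o$ and the excursion formula for $\pi$ read
$$P_t\varphi(o)=\int_0^tP_s(o,o)\,g(t-s)\,ds,\qquad\pi(\varphi)=\pi(o)\int_0^\infty g(s)\,ds.$$
Subtracting and using (14),
$$\pi(\varphi)-P_t\varphi(o)\ge\pi(o)\int_t^\infty g(s)\,ds-g(t)\int_0^t|P_s(o,o)-\pi(o)|\,e^{\gamma s}\,ds.\tag{15}$$

Given a large $t$, choose the least $n$ with $\gamma\le c\,\psi(t)/(2t)$, where $c$ is the constant of part (a). Then
$$R\asymp(t/\log t)^{1/(1+\theta)},\qquad R\log R\asymp\psi(t).$$
Since $\psi(s)/s$ decreases for $s\ge3$, we have $\gamma s\le c\,\psi(s)/2$ on $[3,t]$. By part (a), the last integral in (15) is bounded independently of $t$.

By (14), $g(t)\le\gamma\int_t^\infty g$, and $\gamma\to0$ as $t\to\infty$. So for large $t$, the second term on the right of (15) is at most half of the first. Using (14) once more, and then (13),
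$$\|P_t(o,\cdot)-\pi\|_{TV}\ge\frac{\pi(o)}2\int_t^\infty g(s)\,ds\ge\frac12e^{-\gamma t}\pi(\varphi)\ge e^{-C\psi(t)}.$$
This proves (b) and completes the proof of Theorem 1. ∎
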